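\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\am}{\mathfrak{a}}
\DeclareMathOperator{\dv}{div}
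\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Freidlin--Wentzell LDP in path space for conditional McKean--Vlasov equations and its failure for smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Freidlin--Wentzell Large Deviations Principle (LDP) in H\"older path space for McKean--Vlasov equations whose drift and diffusion depend on a conditional expectation given part of the current state. Here the law cannot be replaced by its Dirac limit, and the rate function is determined by a nonlocal Hamilton--Jacobi equation. The LDP holds for every weak solution, up to a fixed positive cost, when the coefficients are analytic near the limit path. Neither restriction can be dropped. In particular, we construct a well-posed equation with $C^\infty$ Lipschitz coefficients, additive nondegenerate noise and deterministic initial condition which satisfies no LDP at any level of cost.

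As an application, we identify the short-maturity limit of the leverage function in calibrated local stochastic volatility models.
\end{abstract}

\section{Introduction}

This article is about the small noise asymptotics of McKean--Vlasov Stochastic Differential Equations (MV-SDEs) of the form
\begin{equation}\label{eq:sde}
\begin{aligned}
dZ_\eps(t)&=b_\eps\big(t,Z_\eps(t),M_\eps(t)\big)dt+\sqrt\eps\,\sigma_\eps\big(t,Z_\eps(t),M_\eps(t)\big)dW(t),\qquad Z_\eps(0)=z_0,\\
M_\eps(t)&=\bE\big[\varphi(t,Z_\eps(t))\,\big|\,X_\eps(t)\big],\qquad Z_\eps=(X_\eps,Y_\eps).
\end{aligned}
\end{equation}
We call them \emph{conditional} MV-SDEs. The conditioning is on the present value of one component; there is no common noise.

Such equations arise when a marginal law is prescribed or when particles interact locally. They include calibrated local stochastic volatility models \cite{HL,JZ,LSZ,Djete}, the adaptive biasing force process of molecular dynamics \cite{JLR} and Lagrangian models of turbulence \cite{BJT}. For well-posedness and particle approximations see \cite{BJ,Arnese}.
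\medskip

Let us first recall what happens when the coefficients depend continuously on the law in a Wasserstein metric. The law converges to $\delta_{\psi(t)}$, where $\psi$ is the noiseless path, and the rate function is that of the classical SDE with the law frozen at $\delta_{\psi(t)}$. This was proved by Herrmann, Imkeller and Peithmann \cite{HIP} for self-stabilizing diffusions, and by dos Reis, Salkeld and Tugaut \cite{dRST} for general coefficients and H\"older topologies. It has since been extended to jumps, reflection, evolution equations and path dependence \cite{LSZZ,ADRST,HLL,MQ}. The reason is always the same: rare trajectories have a negligible effect on the coefficients.

This is false for \eqref{eq:sde}. A trajectory at an unlikely position $x$ interacts only with the other trajectories at $x$, which are just as rare. For instance, take
\begin{equation}\label{eq:linear}
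dX=\big(Y-\bE[Y|X]\big)dt+\sqrt\eps\,dW_1,\qquad dY=\sqrt\eps\,dW_2,\qquad X(0)=Y(0)=0 .
\end{equation}
Then $X(t)$ is Gaussian with variance $\eps t$, whereas freezing the conditional expectation at its limit $0$ gives the variance $\eps(t+t^3/3)$. In general, if the density behaves like $e^{-V(t,x,y)/\eps}$, the conditional law of $Y$ given $X=x$ concentrates at the minimizer of $V(t,x,\cdot)$. The coefficients then depend on the rate function itself.

\subsection*{Our contributions}

\textbf{Large Deviations.} Theorem \ref{thm:main} gives an LDP in H\"older topologies for uniformly elliptic equations \eqref{eq:sde}, with the conditional expectation allowed in both coefficients. The coefficients are analytic near $\psi$ and only measurable elsewhere. The LDP holds below a positive level $c_*$, that is, for probabilities down to $e^{-c_*/\eps}$. It applies to every weak solution, so that we need no uniqueness theorem. To our knowledge this is the first Freidlin--Wentzell theorem for \eqref{eq:sde}. The closest results are those of Berestycki, Busca and Florent \cite{BBF} and De Marco and Friz \cite{DMF}. They identify the limit of a conditional expectation through a minimizing path for a \emph{given} diffusion, without feedback on the dynamics.
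\medskip

\textbf{Failure for smooth coefficients.} Theorem \ref{thm:counter} shows that analyticity cannot be weakened to $C^\infty$ regularity, even for additive noise and a well-posed equation. This has no counterpart for SDEs or Wasserstein-type MV-SDEs, where Lipschitz coefficients suffice. The same example shows that, under our assumptions, the level $c_*$ cannot be taken infinite. The cause is a loss of derivatives in the equation for $V$. Analyticity plays a similar role in the vanishing viscosity limit for fluids \cite{SC}.
\medskip

\textbf{Local stochastic volatility.} Theorem \ref{thm:lsv} shows that, near the money, the leverage function of an exactly calibrated model converges at short maturity to a limit given by a geodesic distance. Formulas of this kind are suggested by heat kernel expansions with the leverage function treated as given, see \cite{HLbook,HL}. We prove the formula for the nonlinear equation.
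\medskip

\textbf{What is left open.} Uniform ellipticity excludes the kinetic models of \cite{BJT} and the Heston model. We do not prove existence of solutions when $\sigma_\eps$ depends on $M_\eps$. We do not know whether $c_*$ can be infinite for all globally analytic coefficients, nor what happens in Gevrey classes.
\bigskip

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation, and Section \ref{sec:eq} contains the assumptions and first properties of \eqref{eq:sde}. The LDP is proved in Section \ref{sec:ldp}, the counterexample in Section \ref{sec:counter} and the application in Section \ref{sec:lsv}. The Appendix gathers the auxiliary results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $z=(x,y)\in\bR^{d_1}\times\bR^{d_2}=\bR^d$. The Brownian motion $W$ is $d$-dimensional, $\varphi$ takes values in $\bR^k$, and $a_\eps=\sigma_\eps\sigma_\eps^T$. Time runs over $[0,1]$; other finite horizons follow by scaling. For a matrix field $A$ we set $A:\nabla^2f=\sum A_{ij}\partial_i\partial_jf$ and $\nabla^2:A=\sum\partial_i\partial_jA_{ij}$. The space $C^\alpha$ of $\alpha$-H\"older paths $[0,1]\to\bR^d$ has norm $\|\cdot\|_\alpha$, and $\cN$ denotes a standard Gaussian variable. Constants $c,C>0$ may change from line to line and, unless stated otherwise, do not depend on $\eps$ or $t$.

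A \emph{solution} of \eqref{eq:sde} is a weak solution with $\sup_t\bE|Z_\eps(t)|<\infty$. We write $M_\eps(t)=m_\eps(t,X_\eps(t))$ with $m_\eps$ Borel.

\subsection{Large deviations below a level}

\begin{definition}\label{def:level}
A family $(Z_\eps)$ satisfies the LDP below the level $c_*>0$ with rate function $I$ if, for every Borel set $\Gamma$, all limit points as $\eps\to0$ of
\[
-\eps\log\big(\bP[Z_\eps\in\Gamma]+e^{-c_*/\eps}\big)
\]
lie between $c_*\wedge\inf_{\overline\Gamma}I$ and $c_*\wedge\inf_{\mathring\Gamma}I$.
\end{definition}

The usual LDP is equivalent to the LDP below every level.

\section{Conditional McKean--Vlasov equations}\label{sec:eq}

\subsection{Assumptions and a priori bounds}

\begin{assumption}\label{ass}
There are $L,\varrho>0$ and a $C^1$ path $\psi$ with $\psi(0)=z_0$ such that:
\begin{enumerate}
\item The maps $b_\eps,\sigma_\eps,\varphi$ are Borel, and
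\[
|b_\eps(t,z,m)|\le L(1+|z|+|m|),\qquad|\varphi(t,z)|\le L(1+|z|),\qquad L^{-1}\mathrm{Id}\le a_\eps\le L\,\mathrm{Id}.
\]
\item For $\eps<\varrho$, $|z-\psi(t)|<\varrho$ and $|m-\varphi(t,\psi(t))|<\varrho$,
\[
b_\eps=b(t,z,m)+\eps\,b'(t,z,m,\eps t),\qquad\sigma_\eps=\sigma(t,z,m)+\eps t\,\sigma'(t,z,m,\eps t),
\]
and $\dot\psi(t)=b\big(t,\psi(t),\varphi(t,\psi(t))\big)$.
\item As functions of $z-\psi(t)$, $m-\varphi(t,\psi(t))$ and the last argument of $b',\sigma'$, the maps $b,b',\sigma,\sigma',\varphi$ extend holomorphically to the polydisc of radius $\varrho$. The extensions are bounded by $L$ and are $L$-Lipschitz in $t$.
\end{enumerate}
\end{assumption}

The terms $b',\sigma'$ are needed only in Section \ref{sec:lsv}. We put $a=\sigma\sigma^T$.

In proofs under Assumption \ref{ass} we subtract $\psi(t)$ from $Z_\eps$ and $\varphi(t,\psi(t))$ from $\varphi$. Then $\psi=0$, $b(t,0,0)=0$, and for all $z,m$,
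\begin{equation}\label{eq:centred}
|b_\eps(t,z,m)|\le C(|z|+|m|+\eps),\qquad|\varphi(t,z)|\le C|z| .
\end{equation}

\begin{lemma}\label{lem:apriori}
With this normalization, every solution satisfies
\[
\|Z_\eps(t)\|_{L^n}+\|M_\eps(t)\|_{L^n}\le C\sqrt{n\eps t},\qquad
\bP\big[|Z_\eps(t)|+|M_\eps(t)|\ge r\sqrt t\,\big]\le Ce^{-cr^2/\eps}
\]
for all $n\ge2$ and $r>0$. For almost every $t$, $Z_\eps(t)$ has a density $p(t,\cdot)$, and the norm of $p$ in $L^{(d+1)/d}([0,1]\times\bR^d)$ is at most $C/\eps$.
\end{lemma}

\begin{proof}
Let $\Xi(t)=C\eps t+\sup_{s\le t}|\sqrt\eps\int_0^s\sigma_\eps dW|$. As $\sigma_\eps$ is bounded, $\|\Xi(t)\|_{L^n}\le C\sqrt{n\eps t}$. By \eqref{eq:centred}, $|Z_\eps|\le\Xi+\mathcal V|Z_\eps|$, where
\[
\mathcal VF(t)=C\int_0^t\big(F(s)+\bE[F(s)|X_\eps(s)]\big)ds .
\]
This operator is positive, and $\|\mathcal V^jF(t)\|_{L^n}\le\frac{(2C)^j}{j!}\sup_{s\le t}\|F(s)\|_{L^n}$ for $n\ge1$. The case $n=1$ gives $|Z_\eps|\le\sum_j\mathcal V^j\Xi$, and the moment bound for $Z_\eps$ follows. Jensen's inequality gives the bound for $M_\eps$, and Markov's inequality with $n$ of order $r^2/\eps$ gives the tail bound. The last claim is the dual form of Lemma \ref{lem:krylov}.
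\end{proof}

\subsection{Existence and uniqueness for additive noise}

The next result is used only in Section \ref{sec:counter}. It adapts the entropy argument of \cite{Lacker,Arnese} to unbounded $\varphi$.

\begin{proposition}\label{prop:wp}
Suppose that part 1 of Assumption \ref{ass} holds, that $\sigma_\eps=\sigma(t)$, and that $b_\eps=B(t)z+g(t,z,m)$, with $B,g$ bounded and $g$ uniformly Lipschitz in $m$. Then \eqref{eq:sde} has a solution, and it is unique in law.
\end{proposition}

\begin{proof}
Constants may depend on $\eps$ here. For a Borel field $m(t,x)$, let $P^m$ be the law of the SDE with drift $B(t)z+g(t,z,m(t,x))$, given by Girsanov's theorem. These laws have Gaussian tails, uniformly in $m$. Put $\Psi(P)(t,x)=\bE^P[\varphi(t,Z(t))|X(t)=x]$.

Take two such laws $P,P'$, and let $\mathcal H(t)$ be the entropy of $P$ relative to $P'$ on $[0,t]$. For $R\ge1$,
\[
\bE^P\big[1\wedge|\Psi(P)-\Psi(P')|^2(t,X(t))\big]\le C\big(R^2\mathcal H(t)+e^{-cR^2}\big).
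\]
To see this, split $\varphi$ at $|z|=R$. For the bounded part use Pinsker's inequality for the conditional laws and the chain rule for entropy. For the rest use the Gaussian tails and the inequality $\bE^PF\le\mathcal H(t)+2\bE^{P'}F$, valid for functions $0\le F\le1$ of $X(t)$. By Girsanov's theorem, the entropy of $P^{\Psi(P)}$ relative to $P^{\Psi(P')}$ on $[0,t]$ is therefore at most $C\int_0^t(R^2\mathcal H(s)+e^{-cR^2})ds$.

For two solutions, Gr\"onwall's lemma gives $\mathcal H(t)\le Ce^{(Ct-c)R^2}$, so they agree for $t<c/C$. The entropy between the $j$-th and the next iterate of $P\mapsto P^{\Psi(P)}$ is at most $C(CR^2t)^j/j!+Ce^{(Ct-c)R^2}$. With $R^2=j$ this decays geometrically on a short interval. The iterates thus converge there in total variation. By the uniform tails their fields $\Psi$ converge in measure, so the limit is a solution. Both arguments can be repeated on successive intervals of the same length.
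\end{proof}

\section{Large Deviations Principle}\label{sec:ldp}

\subsection{The main result}

Let $V(t,z)$ be a real function, $C^1$ for $0<t\le1$ and $z$ near $\psi(t)$. We call $V$ \emph{admissible} if the functions $tV(t,\psi(t)+\cdot)$ are holomorphic and uniformly bounded on a fixed polydisc, vanish at $0$ with their gradients, and have uniformly positive definite Hessians at $0$. In a thin tube around $\psi$, the function $V(t,x,\cdot)$ then has a unique nearby minimizer $y^*(t,x)$. Consider the nonlocal Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
\begin{gathered}
\partial_tV+b(t,z,\mu^0(t,x))\cdot\nabla V+\tfrac12\,a(t,z,\mu^0(t,x))\nabla V\cdot\nabla V=0,\\
\mu^0(t,x)=\varphi\big(t,x,y^*(t,x)\big).
\end{gathered}
\end{equation}
Write $b^0(t,z)=b(t,z,\mu^0(t,x))$ and $a^0(t,z)=a(t,z,\mu^0(t,x))$. For an absolutely continuous path $f$ which starts at $z_0$ and stays in the closed tube, put
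\begin{equation}\label{eq:rate}
I(f)=\frac12\int_0^1\big(\dot f-b^0(t,f)\big)\cdot a^0(t,f)^{-1}\big(\dot f-b^0(t,f)\big)\,dt .
\end{equation}
For all other paths put $I(f)=\infty$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, equation \eqref{eq:HJ} has an admissible solution $V$, and any two admissible solutions agree near $\psi$. There are $c_*,\delta,C>0$ such that the following holds for any choice of solutions $Z_\eps$ of \eqref{eq:sde}.
\begin{enumerate}[(i)]
\item For every $\alpha\in(0,1/2)$, the family $(Z_\eps)$ satisfies the LDP in $C^\alpha$ below the level $c_*$ with the rate function \eqref{eq:rate}.
\item At points of the tube with $V(t,z)<c_*$, we have $V(t,z)=\min\{I(f):f(t)=z\}$.
\item With $\psi_x$ the $x$-component of $\psi$, and for all small $\eps$,
\[
\int_0^1\int_{|x-\psi_x(t)|\le\delta\sqrt t}1\wedge|m_\eps(t,x)-\mu^0(t,x)|\,dx\,dt\le C\eps .
\]
\end{enumerate}
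\end{theorem}

By (ii), the conditional law given $X(t)=x$ is replaced by the Dirac mass at the endpoint of the cheapest path which reaches $x$ at time $t$. The cost of a path is in turn computed from these endpoints.

\begin{remark}
The proof yields a level $c_*$ which depends only on $L$, $\varrho$, $|z_0|$ and the dimensions. Rescaling $[0,T]$ to $[0,1]$, for $T\le1$, preserves these constants and replaces $\eps$ by $\eps T$. So the LDP holds on $[0,T]$ below the level $c_*/T$, and any given level is reached on a short enough horizon.
\end{remark}

\subsubsection*{Methodology}

We do not pass to the limit in \eqref{eq:sde} directly. We first construct a formal WKB solution of the Fokker--Planck equation and bound its coefficients by majorants with a shrinking radius, as in the abstract Cauchy--Kovalevskaya theorem \cite{Nishida}. Truncation at an order proportional to $1/\eps$, as for analytic symbols \cite{Sjostrand}, gives an approximate density with an exponentially small error. We then prove that the true density is exponentially close to it. Finally we couple $Z_\eps$ with a classical diffusion.

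\subsection{The Gaussian approximation}

Let $B_1=\partial_zb$, $B_2=\partial_mb$, $\Phi=\partial_z\varphi$ and $a_0=a$, all evaluated at $z=0$, $m=0$. They are Lipschitz functions of $t$. For a positive definite matrix $\Sigma$, let $\Pi(\Sigma)z=(x,\Sigma_{yx}\Sigma_{xx}^{-1}x)$ be the Gaussian regression on $x$.

\begin{lemma}\label{lem:riccati}
The equation
\begin{equation}\label{eq:riccati}
\dot\Sigma=B\Sigma+\Sigma B^T+a_0,\qquad B=B_1+B_2\Phi\,\Pi(\Sigma),
\end{equation}
has a unique solution $\Sigma(t)=tS(t)$ on $(0,1]$ with $S$ bounded and uniformly positive definite. Moreover $S$ is Lipschitz and $S=a_0+O(t)$.
\end{lemma}

\begin{proof}
The map $F(t,\Sigma)=B\Sigma+\Sigma B^T$ is smooth and homogeneous of degree one in $\Sigma$. So \eqref{eq:riccati} reads
\[
S(t)=\frac1t\int_0^t\big(a_0(s)+sF(s,S(s))\big)ds,
\]
which is a contraction for small $t$. It gives $S=a_0+O(t)$ and $t\dot S=a_0-S+tF=O(t)$.

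The matrix $\Pi(\Sigma)\Sigma$ is the covariance of a conditional expectation, so it lies between $0$ and $\Sigma$. Hence $|F|\le C|\Sigma|$ and $\Sigma$ stays bounded. For a unit vector $v$ we then have $v\cdot\dot\Sigma v\ge c-C(v\cdot\Sigma v)^{1/2}$, so $\Sigma$ cannot degenerate. The solution therefore extends to $t=1$.
\end{proof}

Put $H=S^{-1}$ and $K=S_{yx}S_{xx}^{-1}$, so that $(Hz)_y=H_{yy}(y-Kx)$. Multiplying $X_\eps$ by a large constant does not change the conditioning. We may thus assume that the rows of $K(t)$ have $\ell^1$ norm at most $1/2$.

\begin{example}
For \eqref{eq:linear}, in the original variables, \eqref{eq:riccati} reduces to $\dot K=1-K^2-K/t$ with $K(0)=0$. The rate function is $\frac12\int_0^1\big((\dot f_1-f_2+Kf_1)^2+\dot f_2^2\big)dt$.
\end{example}

\subsection{A formal solution}

We use formal series $F=\sum F_{\alpha j}(t)z^\alpha h^j$, where $\alpha$ is a multi-index and $h$ stands for $\eps t$. The \emph{degree} of $z^\alpha h^j$ is $|\alpha|+2j$. We look for a density
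\[
q_1=(2\pi h)^{-d/2}(\det S)^{-1/2}e^{-P/h},\qquad P=\tfrac12z\cdot Hz+U,
\]
where $U$ has only terms of degree at least $3$, and for a conditional expectation $\mu(t,x,h)$ without constant term. Define the operators
\[
\cA_iF=(\partial_iP)F-h\,\partial_iF,\qquad\text{so that}\quad h\,\partial_i(Fq_1)=-(\cA_iF)q_1 .
\]
Let $\beta=tb+hb'$ and $\mathsf a=(\sigma+h\sigma')(\sigma+h\sigma')^T$, evaluated at $(t,z,\mu,h)$, and let $\kappa=\frac d2+\frac t2\tr(H\dot S)$. With an auxiliary series $G=(G_i)_{i>d_1}$, set
\begin{align*}
E_1&=(t\partial_t+h\partial_h-1)P+h\kappa+\sum_i\cA_i\beta_i+\frac12\sum_{i,l}\cA_i\cA_l\mathsf a_{il},\\
E_2&=\varphi-\mu-\sum_{i>d_1}\cA_iG_i .
\end{align*}
If we put $h=\eps t$ and evaluate $b_\eps,a_\eps$ at $m=\mu$, then
\begin{equation}\label{eq:meaning}
\partial_tq_1+\dv(b_\eps q_1)-\frac\eps2\nabla^2:(a_\eps q_1)=-\frac{E_1q_1}{th},\qquad
(\varphi-\mu)q_1=-h\dv_y(Gq_1)+E_2q_1 .
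\end{equation}
Thus $E_1=0$ is the Fokker--Planck equation, and $E_2=0$ says that $\mu$ is the conditional expectation of $\varphi$.

\begin{proposition}\label{prop:formal}
There are series $U,\mu,G$ with $E_1=E_2=0$ for $0<t\le1$, such that the coefficients of $U$, $t\partial_tU$, $\mu$ and $G$ satisfy
\begin{equation}\label{eq:gevrey}
|F_{\alpha j}(t)|\le C_1^{n+1}n^j,\qquad n=|\alpha|+2j .
\end{equation}
The equations obtained by setting $h=0$ have only one solution $(U,\mu)$ whose coefficients are bounded in $t$.
\end{proposition}

\begin{proof}
\emph{Step 1. Solving $E_2=0$.} Put $\pi F=F(x,Kx,h)$ and
\[
JF=H_{yy}^{-1}\int_0^1\nabla_yF\big(x,Kx+s(y-Kx),h\big)ds,\qquad\cT F=h\dv_yJF-\nabla_yU\cdot JF .
\]
Then $F=\pi F+(Hz)_y\cdot JF$, which can be written as $F-\cT F=\pi F+\sum_{i>d_1}\cA_i(JF)_i$. The first term of $\cT$ keeps the degree and raises the power of $h$. The second raises the degree. So the Neumann series of $\cT$ converges formally, and $E_2=0$ is solved by
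\begin{equation}\label{eq:mu}
\mu=\pi(1-\cT)^{-1}\varphi,\qquad G=J(1-\cT)^{-1}\varphi .
\end{equation}
The terms of degree $n$ in $\mu$ involve $U$ up to degree $n+1$, and those in $G$ involve $U$ up to degree $n+2$. The linear part of $\mu$ is $\mu_1=\Phi\Pi(S)z$. At $h=0$, the equation $E_2=0$ forces $\mu=\varphi$ on $\{\nabla_yP=0\}$, which determines $\mu$.

\emph{Step 2. The equation for $U$.} The terms of degree two in $E_1$ vanish by \eqref{eq:riccati} and by its trace against $H$. With $\hat a=\mathsf a-a_0$ and $\hat\beta=\beta-tBz$, the equation $E_1=0$ becomes
\begin{equation}\label{eq:U}
t\partial_tU+(z\cdot\nabla+h\partial_h-1)U=-\cR,
\end{equation}
where
\[
\cR=(a_0H-\mathrm{Id}+tB)z\cdot\nabla U+\frac12a_0\nabla U\cdot\nabla U-\frac h2a_0:\nabla^2U+\sum_i\cA_i\hat\beta_i+\frac12\sum_{i,l}\cA_i\cA_l\hat a_{il}.
\]
Each $\cA_i$ raises the degree by at least one. So $\cR$ starts in degree $3$, and its terms of degree $n$ involve $U$ only up to degree $n$. For each $N$, the terms of degree at most $N$ in \eqref{eq:U} thus form a closed finite system of ODEs.

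\emph{Step 3. Majorants.} Fix $N\ge3$ and let $U$ have degree at most $N$. For small $r,\theta>0$ define the submultiplicative seminorm
\[
\|F\|=\sum_{|\alpha|+2j\le N}|F_{\alpha j}|\,r^{|\alpha|}\big(\theta r^2/N\big)^j .
\]
The weight is chosen so that $\|h\partial_iF\|\le\theta r\|F\|$. Let $D=z\cdot\nabla+2h\partial_h$ be the derivation which multiplies a monomial by its degree, and put
\[
\xi_1=r^{-2}\|DU\|,\qquad\xi_2=r^{-2}\|D^2U\|\ge\xi_1 .
\]
Then $\|\partial_iU\|\le r\xi_1$ and $\|D\partial_iU\|\le r\xi_2$. In this step $\theta,r,\xi_1$ are below a fixed small threshold, and $C$ depends neither on them nor on $N$.

We have $\|\pi F\|\le\|F\|$. Each component of $Kx+s(y-Kx)$ has norm at most $r(1+s)/2$, and $\int_0^1n((1+s)/2)^{n-1}ds\le2$. Hence $\|JF\|\le C\|F\|/r$ if $F$ has degree at most $N$. Since $\cT$ does not lower degrees,
\[
\|\cT F\|\le C(\theta+\xi_1)\|F\|\le\tfrac12\|F\| .
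\]
The commutator $[D,\cT]F=-((D-1)\nabla_yU)\cdot JF$ has norm at most $C\xi_2\|F\|$. The series $\hat F=(1-\cT)^{-1}\varphi-\Phi z$ satisfies
\[
(1-\cT)\hat F=\varphi-\Phi z-\nabla_yU\cdot J(\Phi z).
\]
Estimating this identity and its image under $D$, and applying $\pi$, we get
\[
\|\mu-\mu_1\|\le Cr(r+\xi_1),\qquad\|D(\mu-\mu_1)\|\le Cr(r+\xi_2).
\]
Now $\hat\beta$ is the sum of $tB_2(\mu-\mu_1)$, of $hb'$, and of terms at least quadratic in $(z,\mu)$. Substitution into the convergent Taylor series of the coefficients gives
\begin{align*}
\|\hat a\|&\le Cr,&\|D\hat a\|&\le Cr(1+\xi_2),\\
\|\hat\beta\|&\le Cr(r+t\xi_1),&\|D\hat\beta\|&\le Cr\big(r+(r+t)\xi_2\big).
\end{align*}
Also $\|\cA_iF\|\le Cr\|F\|$ and $\|D\cA_iF\|\le Cr(\|DF\|+(1+\xi_2)\|F\|)$. Recall that $a_0H-\mathrm{Id}=O(t)$. The five terms of $\cR$ therefore contribute to $r^{-2}\|D\cR\|$ at most $C$ times
\[
t\xi_2,\qquad\xi_1\xi_2,\qquad\theta\xi_2,\qquad r+(r+t)\xi_2,\qquad r+r\xi_2
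\]
respectively. Together with the same bounds without $D$, this gives
\begin{equation}\label{eq:R}
r^{-2}\|D\cR\|\le C_0(t+\theta+r+\xi_1)\xi_2+C_0r,\qquad\|\cR\|\le Cr^2 .
\end{equation}

\emph{Step 4. A shrinking radius.} Take $r=r(t)=r(0)e^{-3C_0t}$. For $n=|\alpha|+2j\ge3$ we have $|\alpha|+j-1\ge n/6$ and $n-2\ge n/3$. By \eqref{eq:U} and \eqref{eq:R}, for almost every $t$,
\[
t\dot\xi_1\le-\big(\tfrac16+C_0t\big)\xi_2+C_0(t+\theta+r+\xi_1)\xi_2+C_0r .
\]
Fix $\theta\le1/(36C_0)$ below the threshold of Step 3, and then $r(0)\le\theta$ with $12C_0r(0)<\theta$. As long as $\xi_1\le\theta$, we get $t\dot\xi_1\le-\xi_1/12+C_0r(0)$. So the solution started from $U=0$ at a time $t_0>0$ satisfies $\xi_1<\theta$ on all of $[t_0,1]$.

These solutions are consistent in $N$. Let $t_0\to0$ along a diagonal subsequence. By the Arzel\`a--Ascoli theorem we obtain a formal solution on $(0,1]$ with $\xi_1\le\theta$ for every $N$. By \eqref{eq:U} and \eqref{eq:R}, $\|t\partial_tU\|\le C$. The choice $N=n+2$ and \eqref{eq:mu} now give \eqref{eq:gevrey}.

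\emph{Step 5. Uniqueness.} At $h=0$, the part of $U$ of degree $n$ enters the part of $\cR$ of degree $n$ linearly, with coefficients $O(t)$. If two bounded solutions agree below degree $n$, their difference $\Delta$ in degree $n$ satisfies $|\partial_t(t^{n-1}\Delta)|\le C_n|t^{n-1}\Delta|$. Since $t^{n-1}\Delta\to0$ as $t\to0$, we have $\Delta=0$.
\end{proof}

By \eqref{eq:gevrey}, the series $P^0=P|_{h=0}$, $t\partial_tP^0$ and $\mu^0=\mu|_{h=0}$ converge on a fixed polydisc and are uniformly bounded there. At $h=0$, the equations $E_1=E_2=0$ are exactly \eqref{eq:HJ} for $V=P^0/t$. Conversely, the Taylor series of an admissible solution satisfies \eqref{eq:riccati} and then \eqref{eq:U} at $h=0$. This proves the first sentence of Theorem \ref{thm:main}.

\subsection{An approximate density}

Fix a small $\rho_1\le1/(4C_1)$ and let $N=\lfloor\rho_1^2/(4\eps)\rfloor$. In $P,\mu,G$ keep the terms free of $h$ and the terms of degree at most $N$. Call the results $P^\eps,\mu^\eps,G^\eps$. On the polydisc $\{|z_i|\le\rho_1,\ |h|\le4\eps\}$, \eqref{eq:gevrey} bounds each retained term of degree $n$ by $C4^{-n}$. So these functions, and $t\partial_tP^\eps$ and $h\partial_hP^\eps$, are holomorphic and uniformly bounded there. In the same way,
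\begin{equation}\label{eq:close}
|P^\eps-P^0|+|\mu^\eps-\mu^0|\le C|h| .
\end{equation}

Let $E_1^\eps,E_2^\eps$ be the expressions $E_1,E_2$ for the truncated functions. By Cauchy's estimates they are uniformly bounded on $\{|z_i|\le\rho_1/2,\ |h|\le4\eps\}$. They have no terms of degree below $N$. Schwarz's lemma for $\zeta\mapsto E_i^\eps(\zeta z,\zeta^2h)$ gives, when $|z|_\infty\le\rho_1/4$ and $h=\eps t$,
\begin{equation}\label{eq:defect}
|E_1^\eps|+|E_2^\eps|\le C\max\big(2|z|_\infty/\rho_1,\sqrt t/2\big)^N\le C2^{-N}(|z|^4+t^2).
\end{equation}

From now on $h=\eps t$. Choose $\rho\le\rho_1/8$ so that $P^0(t,\cdot)$ is uniformly convex on the cube $\mathcal Q=[-2\rho,2\rho]^d$. Let $0\le\chi\le1$ be a smooth cutoff supported in the interior of $\mathcal Q$ and equal to $1$ on $[-\rho,\rho]^d$. Define
\[
q=\chi\,(2\pi h)^{-d/2}(\det S)^{-1/2}e^{-P^\eps/h}.
\]
On $\mathcal Q$ put $\tilde b=b_\eps(t,z,\mu^\eps)$ and $\tilde\sigma=\sigma_\eps(t,z,\mu^\eps)$. Extend $\mu^\eps,\tilde b,\tilde\sigma$ to $\bR^d$ by composing with the projection onto $\mathcal Q$, and let $\tilde a=\tilde\sigma\tilde\sigma^T$. These coefficients are bounded and Lipschitz in $z$, uniformly in $t$ and $\eps$. They converge uniformly as $\eps\to0$.

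By \eqref{eq:close}, $q$ is comparable to $\chi h^{-d/2}e^{-P^0/h}$. For fixed $\eps$, $(P^\eps-P^0)/h$ is a polynomial in $(z,h)$ with bounded coefficients and no constant term. The substitution $z=\sqrt h\,z'$ therefore shows that $q(t,\cdot)\to\delta_0$ weakly as $t\to0$. The residuals
\[
R_1=\partial_tq+\dv(\tilde bq)-\tfrac\eps2\nabla^2:(\tilde aq),\qquad R_2=\int(\varphi-\mu^\eps)q\,dy
\]
satisfy, for small $\eps$,
\begin{equation}\label{eq:res}
|R_1|\le e^{-c/\eps}h^{-d/2}e^{-c|z|^2/h},\qquad|R_2|\le t\,e^{-c/\eps}h^{-d_1/2}e^{-c|x|^2/h}.
\end{equation}
This follows from \eqref{eq:meaning} and \eqref{eq:defect}, since the derivatives of $\chi$ are supported where $P^0\ge c$.

\subsection{Stability of the conditional expectation}

Set $\nu=(d+2)/(d+1)$, with conjugate exponent $\nu'=d+2$. Let $p$ be the density of an arbitrary solution of \eqref{eq:sde}.

\begin{proposition}\label{prop:stab}
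There is $c>0$ such that, for all small $\eps$, the functions $p-q$ and $|m_\eps-\mu^\eps|\,p$ have norm at most $e^{-c/\eps}$ in $L^\nu([0,1]\times\bR^d)$.
\end{proposition}

\begin{proof}
Write $u=p-q$ and $\bar q=\int q\,dy$.

\emph{Step 1. A weight.} Fix $r_0>0$ small, so that $|y^*(t,x)|\le\rho/2$ for $|x|\le2r_0$. By the implicit function theorem, $y^*$ and $t\partial_ty^*$ are holomorphic and bounded in a fixed neighbourhood of $x=0$. Since $y^*-Kx$ vanishes to second order, $|y^*-Kx|+t|\partial_t(y^*-Kx)|\le C|x|^2$. Take a smooth cutoff $\chi_1$ equal to $1$ for $|x|\le r_0$ and to $0$ for $|x|\ge2r_0$, and put
\[
\hat y=\chi_1(x)Kx+\chi_1(x/\sqrt t)(y^*-Kx),\qquad\omega=\big(1+|y-\hat y(t,x)|^2/\eps\big)^{1/2}.
\]
The functions $\hat y$, $\partial_t\hat y$, $\nabla\hat y$ and $\nabla^2\hat y$ are bounded. Hence
\begin{equation}\label{eq:omega}
1\le\omega\le C\eps^{-1/2}(1+|z|),\qquad|\partial_t\omega|+|\nabla\omega|\le C\eps^{-1/2},\qquad|\nabla^2\omega|\le C\eps^{-1}.
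\end{equation}
For $|x|\le r_0\sqrt t$ we have $\hat y=y^*$, and uniform convexity gives $q/\bar q\le Ch^{-d_2/2}e^{-c|y-y^*|^2/h}$. Since $\nu'>d_2$, for such $x$,
\begin{equation}\label{eq:cond}
\|\omega^{-1}\|_{L^{\nu'}_y}\le C\eps^{d_2/(2\nu')},\qquad
\|\omega q/\bar q\|_{L^\nu_y}\le Ch^{-d_2/(2\nu')}\le C\eps^{-d_2/(2\nu')}t^{-1/2}.
\end{equation}
The purpose of the weight is that these two powers of $\eps$ cancel.

\emph{Step 2. The exceptional set.} For $0<r\le r_0$ let
\[
\cG=\big\{(t,z):|z|\le r\sqrt t,\ |m_\eps(t,x)|\le r\sqrt t\big\},\qquad
\mathsf e_r=\mathsf w^2\big(p\1_{\cG^c}+q\1_{|z|>r\sqrt t}\big),
\]
where $\mathsf w=1+(|z|+|m_\eps|)/\sqrt t$. H\"older's inequality gives
\[
\int_{\cG^c}\mathsf w^{2\nu}p^\nu\le\Big(\int p^{(d+1)/d}\Big)^{d/(d+1)}\Big(\int_{\cG^c}\mathsf w^{2(d+2)}p\Big)^{1/(d+1)}.
\]
By Lemma \ref{lem:apriori}, the Cauchy--Schwarz inequality and the Gaussian bound on $q$, we get $\|\mathsf e_r\|_{L^\nu}\le C\eps^{-1}e^{-cr^2/\eps}$ with $c,C$ independent of $r$. The same inequality over the whole space shows that all the norms below are finite.

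\emph{Step 3. The nonlinear terms.} With $b_\eps,a_\eps$ evaluated at $(t,z,m_\eps)$, put
\[
F=(b_\eps-\tilde b)p+\tilde bu,\qquad Q=(a_\eps-\tilde a)p+(\tilde a-a_0)u .
\]
By It\^o's formula, in the weak sense and with zero initial value,
\begin{equation}\label{eq:u}
\partial_tu-\tfrac\eps2a_0:\nabla^2u=\tfrac\eps2\nabla^2:Q-\dv F-R_1 .
\end{equation}
Let $v=\omega u$ and $\cE=\omega(|F|+|Q|+|m_\eps-\mu^\eps|p)$. Neither depends on $r$. We claim that, for $\eps\le r$,
\begin{equation}\label{eq:nonlin}
\|\cE(t)\|_{L^\nu_z}\le C_2r\|v(t)\|_{L^\nu_z}+\eta_r(t),\qquad\|\eta_r\|_{L^\nu(0,1)}\le C\eps^{-2}e^{-c_0r^2/\eps},
\end{equation}
with constants independent of $r$.

For $|z|\le r\sqrt t$ we have $|\tilde b|+|\tilde a-a_0|\le Cr$. On $\cG$ we have $|b_\eps-\tilde b|+|a_\eps-\tilde a|\le C|m_\eps-\mu^\eps|\le Cr$. Writing $p=u+q$ on $\cG$ gives
\[
\cE\le Cr|v|+C\omega|m_\eps-\mu^\eps|\,q\1_\cG+C\eps^{-1/2}\mathsf e_r .
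\]
It remains to bound the middle term. Since $\int(\varphi-m_\eps)p\,dy=0$,
\[
(m_\eps-\mu^\eps)\bar q=\int(\varphi-m_\eps)u\,dy+R_2 .
\]
If $|x|$ and $|m_\eps(t,x)|$ are at most $r\sqrt t$, we split the integral at $|z|=r\sqrt t$ and obtain
\[
|m_\eps-\mu^\eps|\,\bar q\le Cr\sqrt t\,\|\omega^{-1}\|_{L^{\nu'}_y}\|v\|_{L^\nu_y}+C\sqrt t\,\|\mathsf e_r\|_{L^\nu_y}+|R_2| .
\]
Multiply by $\|\omega q/\bar q\|_{L^\nu_y}$ and take the $L^\nu$ norm in $x$. Then \eqref{eq:cond}, \eqref{eq:res} and Step 2 give \eqref{eq:nonlin}.

\emph{Step 4. The linear estimate.} Multiplying \eqref{eq:u} by $\omega$ gives
\[
\partial_tv-\tfrac\eps2a_0:\nabla^2v=\eps\nabla^2:g_2+\dv g_1+g_0
\]
with zero initial value, where
\begin{gather*}
g_2=\tfrac12\omega Q,\qquad g_1=-\omega F-\eps(a_0u+Q)\nabla\omega,\\
g_0=u\,\partial_t\omega+F\cdot\nabla\omega+\tfrac\eps2(a_0u+Q):\nabla^2\omega-\omega R_1 .
\end{gather*}
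By \eqref{eq:omega},
\[
|g_2|\le\cE,\qquad|g_1|\le C(\cE+\sqrt\eps|v|),\qquad|g_0|\le C\eps^{-1/2}(\cE+|v|)+\omega|R_1| .
\]
Let $[g]_\lambda$ be the norm of $e^{-\lambda t}g$ in $L^\nu([0,T]\times\bR^d)$, where $T\le1$. Apply Lemma \ref{lem:heat} with $\lambda=\Lambda r^2/\eps$, $\Lambda\ge1$. For $\eps$ small in terms of $r$, the terms in $v$ on the right are absorbed, and
\begin{equation}\label{eq:lin}
[v]_\lambda\le C_3\Big(1+\frac1{r\sqrt\Lambda}\Big)[\cE]_\lambda+e^{-c_1/\eps}.
\end{equation}
Here $C_3,c_1$ do not depend on $r$, $\Lambda$ or $T$. Fix $\Lambda$ and $r_1\le r_0$ with $C_2C_3(r_1+\Lambda^{-1/2})\le1/2$.

\emph{Step 5. Iteration in time.} Suppose that, for some $\gamma\in(0,c_1]$ and all small $\eps$, the $L^\nu$ norm of $\cE$ over $[0,T_1]\times\bR^d$ is at most $e^{-\gamma/\eps}$. This is trivial for $T_1=0$. Put $T=1\wedge(T_1+c_0/(2\Lambda))$ and choose $r\le r_1$ with $\Lambda r^2\le\gamma/2$. We use \eqref{eq:nonlin} on $[T_1,T]$ only, and then \eqref{eq:lin}. This gives
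\[
[\cE]_\lambda\le\tfrac12[\cE]_\lambda+Ce^{-\gamma/\eps}+C\eps^{-2}e^{-\lambda T_1-c_0r^2/\eps}.
\]
So the norm of $\cE$ over $[0,T]\times\bR^d$ is at most
\[
e^{\lambda T}[\cE]_\lambda\le Ce^{-\gamma/(2\eps)}+C\eps^{-2}e^{-c_0r^2/(2\eps)},
\]
which is again exponentially small. The time step does not depend on $r$, so we reach $T=1$ after finitely many steps. One more use of \eqref{eq:lin}, with $r$ small, bounds $v$. As $\omega\ge1$, the proof is complete.
\end{proof}

\subsection{Comparison with a classical diffusion}

On the space which carries $(Z_\eps,W)$, let $\tilde Z_\eps$ be the strong solution of
\[
d\tilde Z_\eps=\tilde b(t,\tilde Z_\eps)dt+\sqrt\eps\,\tilde\sigma(t,\tilde Z_\eps)dW,\qquad\tilde Z_\eps(0)=0 .
\]

\begin{proposition}\label{prop:couple}
There is $c_2>0$ such that $\bE\|Z_\eps-\tilde Z_\eps\|_\alpha^n\le C_{\alpha,n}e^{-c_2/\eps}$ for all $\alpha<1/2$, all $n$ large in terms of $\alpha$, and all small $\eps$.
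\end{proposition}

\begin{proof}
Let $\xi(t)=|b_\eps-\tilde b|+|\sigma_\eps-\tilde\sigma|$, evaluated along $(Z_\eps,M_\eps)$. We always have $\xi\le C(1+|Z_\eps|+|M_\eps|)$. On the bounded set $\cG$, with $r=r_0$, we have $\xi\le C|m_\eps-\mu^\eps|$. Proposition \ref{prop:stab} and Lemma \ref{lem:apriori} give $\bE\int_0^1\xi\,dt\le e^{-2c_2/\eps}$ for some $c_2>0$. All moments of $\xi$ are bounded, so the Cauchy--Schwarz inequality gives $\bE\int_0^1\xi^ndt\le C_ne^{-c_2/\eps}$.

Put $\Delta=Z_\eps-\tilde Z_\eps$. Since $\tilde b,\tilde\sigma$ are Lipschitz, the Burkholder--Davis--Gundy inequality and Gr\"onwall's lemma yield
\[
\bE|\Delta(t)-\Delta(s)|^n\le C_n|t-s|^{n/2-1}e^{-c_2/\eps}.
\]
Kolmogorov's criterion finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness of $V$ were shown after Proposition \ref{prop:formal}.

(i) By Lemma \ref{lem:classical}, $(\tilde Z_\eps)$ satisfies the full LDP in $C^\alpha$. Its good rate function $\tilde I$ is the integral \eqref{eq:rate} for the extended coefficients. Since $b^0(t,0)=0$, Gr\"onwall's lemma gives $|f(t)|^2\le Ct\tilde I(f)$. So we can fix $c_*\le c_2$ small enough that $\tilde I\wedge c_*=I\wedge c_*$.

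For each $\eta>0$, Proposition \ref{prop:couple} gives $\bP[\|Z_\eps-\tilde Z_\eps\|_\alpha\ge\eta]\le C_\eta e^{-c_*/\eps}$. With $\Gamma^\eta$ the closed $\eta$-neighbourhood of $\Gamma$, it follows that
\begin{align*}
\bP[Z_\eps\in\Gamma]&\le\bP[\tilde Z_\eps\in\Gamma^\eta]+C_\eta e^{-c_*/\eps},\\
\bP[\|\tilde Z_\eps-f\|_\alpha<\eta]&\le\bP[\|Z_\eps-f\|_\alpha<2\eta]+C_\eta e^{-c_*/\eps}.
\end{align*}
As $\tilde I$ is good, $\inf_{\Gamma^\eta}\tilde I\to\inf_{\overline\Gamma}\tilde I$ when $\eta\to0$. The two inequalities now give the two bounds of Definition \ref{def:level}.

(ii) Let $I(f)<\infty$. By \eqref{eq:HJ},
\[
\frac d{ds}V(s,f(s))=\nabla V\cdot(\dot f-b^0)-\tfrac12a^0\nabla V\cdot\nabla V .
\]
This is at most the integrand of $I$, with equality when $\dot f=b^0+a^0\nabla V$. Also $V(s,f(s))\le C|f(s)|^2/s\to0$ as $s\to0$, because $\dot f\in L^2$. Hence $V(t,f(t))\le I(f)$.

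Conversely, solve $\dot f=b^0+a^0\nabla V$ backwards from a point with $V(t,z)<c_*$. Along this path $V<c_*$, so $|f(s)|^2\le Cc_*s$. For $c_*$ small it stays in the tube and tends to $0$ as $s\to0$. Continued after time $t$ by the flow of $b^0$, it has cost $V(t,z)$.

(iii) By Proposition \ref{prop:stab},
\[
\int_0^1\!\!\int\big(1\wedge|m_\eps-\mu^\eps|\big)\bar q\,dx\,dt\le\int_0^1\!\!\int_{\mathcal Q}\big(|m_\eps-\mu^\eps|p+|p-q|\big)dz\,dt\le Ce^{-c/\eps}.
\]
For $|x|\le\delta\sqrt t$ we have $\bar q\ge ce^{-C\delta^2/\eps}$. Take $\delta$ small and use \eqref{eq:close}.
\end{proof}

\section{Failure of the LDP for smooth coefficients}\label{sec:counter}

\subsection{The main result}

\begin{theorem}\label{thm:counter}
There is an equation \eqref{eq:sde} in $\bR^8$, with $z_0=0$ and $\psi=0$, whose coefficients do not depend on $\eps$ and have the following form: $\sigma=\sigma(t)$ is smooth and invertible, $\varphi$ is real-analytic and Lipschitz, and $b=B(t)z+g(t,z,m)$, where $B$ and $g$ are smooth and bounded together with all their derivatives. It has a solution, unique in law, for every $\eps$, and:
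\begin{enumerate}[(i)]
\item there is no $c_*>0$ for which $(Z_\eps)$ satisfies an LDP below the level $c_*$, in the uniform topology or in any $C^\alpha$;
\item on $[0,T]$, for $T<1$ close to $1$, Assumption \ref{ass} holds but the full LDP fails.
\end{enumerate}
\end{theorem}

\subsubsection*{Methodology}

A perturbation of $V$ moves $y^*$ in proportion to its $y$-gradient. If the cheapest paths shear $x$ against $y$, a perturbation of the drift with a high frequency in $x$ therefore produces a much larger response in the conditional expectation. A very weak feedback is then enough to sustain it. We join modes of frequencies $2^n$, each seeded by the next, as in the counterexamples of Cohen and Pli\'s to uniqueness in the Cauchy problem; see \cite[Section 13.6]{Hormander}. This gives a Gaussian and a non-Gaussian solution for two drifts which differ by $O(\eps^\infty)$. The equation can read $\eps$ from a conditional expectation, and we let it alternate between the two drifts.

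The notation of this section is independent of that of Section \ref{sec:ldp}.

\subsection{A family of explicit densities}

Use coordinates $z=(\zeta,u,w)$, where $\zeta=(x^0,y^0,x^1,y^1)$, $x^i,u,w\in\bR$ and $y^i\in\bR^2$. We condition on $X=(x^0,x^1,u)$, and write $y=(y^0,y^1)$. Let $D$ be the nilpotent matrix with $(Dz)_{x^i}=y^i_1$, $(Dz)_{y^i_1}=y^i_2$ and all other components zero. For $t\in[1/2,1]$ put
\[
\gamma(t)=e^{-3t},\qquad A(t)=\gamma(t)\,(3\,\mathrm{Id}+D+D^T).
\]
Extend both smoothly to $[0,1]$, with $\gamma(t)=t$ and $A=\mathrm{Id}$ near $0$. Keep $\gamma>0$ on $(0,1]$, and keep $A$ positive definite and block diagonal in $(\zeta,u,w)$. Let
\[
\sigma=A^{1/2},\qquad B=\frac{\dot\gamma\,\mathrm{Id}-A}{2\gamma}+\frac{D-D^T}2 .
\]
The solution of $dZ^\circ=BZ^\circ dt+\sqrt\eps\,\sigma dW$, $Z^\circ(0)=0$, has covariance $\eps\gamma(t)\mathrm{Id}$. Call its density $p^\circ$.

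On $[1/2,1]$ we have $B=-3\,\mathrm{Id}-D^T$. Two consequences will be used there. First,
\[
\bE[Z^\circ(t-r)\,|\,Z^\circ(t)=z]=e^{-rD}z .
\]
Second, the Fokker--Planck operator of $Z^\circ$ sends $p^\circ F$ to $p^\circ\cL F$, where
\[
\cL=\partial_t+Dz\cdot\nabla-\tfrac\eps2A:\nabla^2 .
\]

\begin{lemma}\label{lem:explicit}
Let $f(t,\zeta,u)$ be smooth and supported in $\{t\ge3/4,\ 0\le u\le1\}$, with $|\partial_uf|\le1/2$. Then
\begin{equation}\label{eq:p}
p=p^\circ e^{U/(\eps\gamma)},\qquad U=uf-\tfrac12f^2+\eps\gamma\log(1-\partial_uf),
\end{equation}
is a probability density. It solves the Fokker--Planck equation with diffusion matrix $\eps A$ and drift $Bz+v\,e_u$, where $e_u$ is the unit vector in the direction $u$ and
\begin{equation}\label{eq:v}
v=3f+\frac{\cL f-(u-f)\,A\nabla f\cdot\nabla f/(2\gamma)}{1-\partial_uf}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf N$ and $\mathsf n$ be the distribution function and the density of the centred normal law with variance $\eps\gamma$, both evaluated at $\bar u=u-f$. Then $p$ is the Gaussian density of $(\zeta,w)$ multiplied by $\partial_u\mathsf N$, so it is a probability density. For $t\ge1/2$, the Fokker--Planck equation is the $u$-derivative of
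\[
\cL\mathsf N+(v-3u)\partial_u\mathsf N=0 .
\]
Using $\dot\gamma=-3\gamma$ and $A_{uu}=3\gamma$, we compute
\[
\frac{\cL\mathsf N}{\mathsf n}=\frac32\bar u-\cL f+\frac{\bar u}{2\gamma}A\nabla\bar u\cdot\nabla\bar u
=3\bar u(1-\partial_uf)-\cL f+\frac{\bar u}{2\gamma}A\nabla f\cdot\nabla f .
\]
Since $\partial_u\mathsf N=\mathsf n(1-\partial_uf)$, the equation reduces to \eqref{eq:v}.
\end{proof}

Let $m(t,X,\eps)\in\bR^4$ be the conditional mean of $y$ given $X$ under \eqref{eq:p}. The next result writes $v$ as a smooth feedback of $m$, up to a term which is flat in $\eps$.

\begin{proposition}\label{prop:cascade}
One can choose $f=f(t,\zeta,u,\eps)$, for $0\le\eps\le1$, so that $|m|\le1$ and
\[
v=\beta\cdot m+\mathsf r,
\]
with the following properties.
\begin{enumerate}[(a)]
\item The functions $f,v,\beta,\mathsf r$ of $(t,z,\eps)$ are smooth and bounded, together with all their derivatives. They vanish where $s\le0$. Here $s(t,u)=t-1+4u(1-u)/n_0$, and $n_0$ is a large integer.
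\item Every derivative of $\mathsf r$ is $O(\eps^j)$ for every $j$.
\item If $1/s(t,u)$ is a positive integer $n$, then $0<|f(t,\zeta,u,0)|<u$ for some $\zeta$ with $|\zeta|\le2\pi2^{-n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on $\{s>0\}$, where $t>3/4$, $s\le u<1$ and $\tau:=1/s\ge n_0$. Constants may depend on the order of a derivative but not on $n_0$, which we take large. Function values count as derivatives of order zero.

\emph{Step 1. Amplitudes.} For $n\ge n_0$ put
\[
\phi_n(s)=-n^4+4(1+i)n^5(s-1/n)-n^{13/2}(s-1/n)^2 .
\]
The first two terms of $\re\phi_n$ form the tangent to $-s^{-4}$ at $1/n$. So, for $|\tau-n|\le1$,
\begin{equation}\label{eq:phi}
\re\phi_n=-\tau^4-n^{5/2}(\tau-n)^2+O(n^2),\qquad\phi_n'=4(1+i)n^5\big(1+O(n^{-1/2})\big).
\end{equation}
Let $\am=\max\{|e^{\phi_n}|:|\tau-n|<1\}$. Then $\am\le e^{-\tau^4/2}$. Comparison with the integer nearest to $\tau$ shows that
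\begin{equation}\label{eq:sub}
|e^{\phi_n}|\le e^{-c\tau^{5/2}}\am\qquad\text{if }3/4\le|\tau-n|<1 .
\end{equation}
Call a function of $(t,z,\eps)$ \emph{negligible} if each of its derivatives is $O(2^{-j\tau}\am)$ for every $j$.

\emph{Step 2. Modes.} Let $[n]\in\{0,1\}$ be the parity of $n$. Define
\begin{gather*}
S_n=\exp\big(\phi_n(s)+i2^nx^{[n]}+\tfrac12\eps4^n\gamma(t)\big),\\
F_n(t,z)=\int_0^{1/4}e^{-3r}\,\bE\big[S_n(t-r,Z^\circ(t-r))\,\big|\,Z^\circ(t)=z\big]dr .
\end{gather*}
For a fixed earlier time, the conditional expectation is annihilated by $\cL$, because its product with $p^\circ$ solves the Fokker--Planck equation. So $(\cL+3)F_n$ equals $S_n$ minus the integrand at $r=1/4$.

Put $\ell_r=(-r,r^2/2)$. Given $Z^\circ(t)=z$, the $x^{[n]}$-component of $Z^\circ(t-r)$ has mean $x^{[n]}+\ell_r\cdot y^{[n]}$ and variance $\eps\gamma(t-r)-\eps\gamma(t)(1+|\ell_r|^2)$. The $u$-component is independent of it, with mean $u$ and variance $\varsigma=\eps(\gamma(t-r)-\gamma(t))\le C\eps r$. Therefore
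\begin{equation}\label{eq:Fn}
F_n=S_n\int_0^{1/4}e^{-3r}H_n\exp\big(i2^n\ell_r\cdot y^{[n]}+\tfrac12\eps4^n\gamma(t)|\ell_r|^2\big)dr,
\end{equation}
where
\[
H_n(t,u,r,\eps)=\bE\exp\big(\phi_n(s(t-r,u+\sqrt\varsigma\,\cN))-\phi_n(s(t,u))\big).
\]

Let $|\tau-n|\le1$ and $\eps\le n^{-6}$. Both $\re\phi_n$ and $s$ are concave, so the real part of the last exponent is at most $\re\phi_n'\cdot(-r+\partial_us\sqrt\varsigma\,\cN)$. A derivative in $\varsigma$ acts on the Gaussian average as half a second derivative in space. Hence every derivative in $(t,u,\eps)$ only produces polynomial factors, and
\begin{equation}\label{eq:Hn}
|\partial^\alpha H_n|\le Cn^Ce^{-n^5r}.
\end{equation}
At $\eps=0$ we have $H_n=\exp(-\phi_n'r-n^{13/2}r^2)$. So, with $\lambda=\phi_n'$ and $j=0,1,2$,
\begin{equation}\label{eq:lap}
\int_0^{1/4}e^{-3r}H_n\frac{r^j}{j!}\,dr=\lambda^{-j-1}(1+o(1))\qquad\text{at }\eps=0,\text{ as }n\to\infty .
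\end{equation}

Take a smooth $0\le\chi\le1$ with compact support in $(-1,1)$ and equal to $1$ on $[-3/4,3/4]$. Set
\[
\chi_n=\chi(\tau-n)\chi(4^n\eps),\qquad f=\sum_{n\ge n_0}\chi_n\re F_n .
\]
At each point at most one even and one odd term are present. By \eqref{eq:Fn} and \eqref{eq:Hn}, each derivative of $f$ is $O(2^{C\tau}\am)$. In particular, $f$ is as small as we wish in $C^3$ when $n_0$ is large, and all expressions quadratic in $f$ and its derivatives are negligible.

The integrand at $r=1/4$ is negligible by \eqref{eq:Hn}. So are the terms in which $\cL$ acts on $\chi(\tau-n)$, by \eqref{eq:sub}; note that $Dz\cdot\nabla\tau=0$. Thus \eqref{eq:v} gives
\begin{equation}\label{eq:v2}
v=\sum_n\chi_n\re S_n+\text{negligible}.
\end{equation}
At $\tau=n$, $\eps=0$ and $y=0$, we have $f=\re\big(e^{\phi_n+i2^nx^{[n]}}\lambda^{-1}(1+o(1))\big)$, with $o(1)$ independent of $x^{[n]}$. This proves (c).

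\emph{Step 3. The response.} Given $X$, the variable $y$ has density proportional to $\exp((U-|y|^2/2)/(\eps\gamma))$. By Lemma \ref{lem:laplace}, $m$ differs by a negligible function from the average of $\nabla_y(u-\eps\gamma\partial_u)f$ over $y=\sqrt{\eps\gamma}\,\cN$. The exponential under the integral in \eqref{eq:Fn} has average $1$. Writing $m=(m^0,m^1)$, we obtain for $l=0,1$
\begin{equation}\label{eq:m2}
m^l=\sum_{[n]=l}\chi_n2^n\re(S_n\theta_n)+\text{negligible},
\end{equation}
where
\[
\theta_n(t,u,\eps)=i\big(u-\eps\gamma\lambda\,\partial_us-\eps\gamma\partial_u\big)\int_0^{1/4}e^{-3r}H_n\ell_r\,dr\in\mathbb C^2 .
\]
The frequency $2^n$ does not appear in $\theta_n$. By \eqref{eq:Hn}, the derivatives of $\theta_n$ are $O(n^C)$ for $\eps\le n^{-6}$. At $\eps=0$, \eqref{eq:lap} gives
\[
\theta_n=iu\big(-\lambda^{-2}(1+o(1)),\ \lambda^{-3}(1+o(1))\big).
\]
Since $\arg\lambda\to\pi/4$ and $u\ge s$, we get $|\det(\re\theta_n,\im\theta_n)|\ge cu^2|\lambda|^{-5}\ge cn^{-27}$. By the derivative bounds, a lower bound of this order persists for $\eps\le n^{-\kappa}$, with a fixed $\kappa\ge6$.

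In that range there is a unique $\beta_n(t,u,\eps)\in\bR^2$ with $\beta_n\cdot\theta_n=2^{-n}$. Its derivatives are $O(n^C2^{-n})$, and
\begin{equation}\label{eq:betan}
\beta_n\cdot2^n\re(S_n\theta_n)=\re S_n .
\end{equation}

\emph{Step 4. The feedback.} Take a smooth $\tilde\chi$ with compact support in $(-1,1)$ and equal to $1$ on the support of $\chi$. Define $\tilde\beta=(\tilde\beta^0,\tilde\beta^1)$ by
\[
\tilde\beta^l=\sum_{[n]=l}\tilde\chi(\tau-n)\chi(n^\kappa\eps)\beta_n .
\]
By \eqref{eq:v2}, \eqref{eq:m2} and \eqref{eq:betan}, the function $v'=v-\tilde\beta\cdot m$ is negligible.

Let $\vartheta=\chi(4^{\tau+2}\eps)$. On its support, the index $n$ which attains $\am$ has $\chi_n=1$, by \eqref{eq:sub}. There \eqref{eq:m2} gives $|m|\ge(c2^nn^{-C}-C)\am\ge\am$. The derivatives of $m$ are $O(2^{C\tau}\am)$ and those of $\vartheta$ are $O(2^{C\tau})$. So every derivative of $\vartheta v'm/|m|^2$ is $O(2^{-j\tau})$ for every $j$. Put
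\[
\beta=\tilde\beta+\vartheta v'\frac m{|m|^2},\qquad\mathsf r=(1-\vartheta)v' .
\]
Then $v=\beta\cdot m+\mathsf r$. All derivatives of $f,v,\beta,\mathsf r$ are $O(s^j)$ for every $j$, so their extensions by zero satisfy (a). On the support of $\mathsf r$ we have $2^{-\tau}\le C\sqrt\eps$, which gives (b). Finally, $|m|\le C2^{C\tau}\am\le1$ for $n_0$ large.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $\varphi(z)=(y,1-\cos w)\in\bR^5$, and denote the corresponding argument of the drift by $(m,m_5)$. Under both $p^\circ$ and $p$, the coordinate $w$ is independent of the others, and
\[
\bE[1-\cos w\,|\,X]=1-e^{-\eps\gamma(t)/2}.
\]
Let $\hat\eps(t,m_5)$ be smooth, with bounded derivatives, and equal to $-2\log(1-m_5)/\gamma(t)$ for $t\ge1/2$ and $0\le m_5\le1/2$. Under either law it returns $\eps$, for $t\ge1/2$ and $\eps\le1$.

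By Proposition \ref{prop:cascade}(b), $\tilde{\mathsf r}=\sin^2(1/\eps)\,\mathsf r$ is smooth up to $\eps=0$, with bounded derivatives. Extend $\beta$ and $\tilde{\mathsf r}$ to $\eps\in\bR$ by Seeley's extension operator, which keeps the derivatives bounded and the support in $\{s\ge0\}$. Let $\iota$ be smooth, compactly supported and equal to the identity on the unit ball of $\bR^4$. Define
\[
g(t,z,m,m_5)=\big(\beta(t,z,\hat\eps)\cdot\iota(m)+\tilde{\mathsf r}(t,z,\hat\eps)\big)e_u .
\]
The coefficients have the stated form. Since $g$ vanishes at $z=0$, we have $\psi=0$. Proposition \ref{prop:wp} gives existence and uniqueness.

If $\sin^2(1/\eps)=0$, then $Z^\circ$ is the solution, because its conditional mean $m$ is zero. If $\sin^2(1/\eps)=1$, consider the classical diffusion with drift $Bz+ve_u$. Its drift is smooth and Lipschitz, so by Lemma \ref{lem:explicit} and uniqueness for the linear Fokker--Planck equation its density is $p$. As $v=\beta\cdot m+\mathsf r$, it is the solution of \eqref{eq:sde}.

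Along these two sequences of $\eps$, $-\eps$ times the logarithm of the density at time $T$ converges locally uniformly. The limits are the continuous functions
\[
J_0(z)=\frac{|z|^2}{2\gamma(T)},\qquad J_1(z)=J_0(z)-\frac{f(2u-f)}{2\gamma(T)}\Big|_{t=T,\,\eps=0}.
\]
Suppose that an LDP holds below a level $c_*$. Apply the upper bound to the closed event $\{|Z_\eps(T)-z|\le\eta\}$ and the lower bound to the larger open event $\{|Z_\eps(T)-z|<2\eta\}$. Letting $\eta\to0$ shows that $J_0\wedge c_*=J_1\wedge c_*$.

For $T=1$, Proposition \ref{prop:cascade}(c) gives points arbitrarily close to $0$ at which $J_0\ne J_1$. Since $J_0(0)=J_1(0)=0$, this proves (i). For $1-1/n_0<T<1$, the function $g$ vanishes when $t\le T$ and $u<n_0(1-T)/4$. So Assumption \ref{ass} holds on $[0,T]$. Proposition \ref{prop:cascade}(c) still gives a point with $J_0\ne J_1$, which proves (ii).
\end{proof}

\section{Short-maturity limit of the leverage function}\label{sec:lsv}

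In a calibrated local stochastic volatility model, the log-price $X$ and the factor $Y$ start from $(x_0,y_0)$ and solve
\begin{equation}\label{eq:lsv}
\begin{aligned}
dX&=-\tfrac12\ell(t,X)^2f(Y)^2dt+\ell(t,X)f(Y)\,dW_1,\\
dY&=g(Y)\,dt+\varsigma(Y)\big(\rho\,dW_1+\sqrt{1-\rho^2}\,dW_2\big).
\end{aligned}
\end{equation}
The leverage function $\ell$ is tied to a given local volatility $\sigma_{\rm loc}$ by
\[
\ell(t,x)=\sigma_{\rm loc}(t,x)\,\bE\big[f(Y(t))^2\,\big|\,X(t)=x\big]^{-1/2}.
\]

\begin{assumption}\label{ass:lsv}
We have $|\rho|<1$. The functions $f,\varsigma,\sigma_{\rm loc}$ are Borel and lie between two positive constants, and $g$ is Borel with linear growth. The functions $f,\varsigma,g$ are analytic near $y_0$, and $\sigma_{\rm loc}$ is analytic near $(0,x_0)$.
\end{assumption}

The pure stochastic volatility model, with $\ell=1$, has diffusion matrix
\[
a_{\rm SV}(y)=\begin{pmatrix}f^2&\rho f\varsigma\\\rho f\varsigma&\varsigma^2\end{pmatrix}.
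\]
For small $\xi$, let $\mathsf d(\xi)$ be the distance from $(0,y_0)$ to the line $\{\xi\}\times\bR$ in the Riemannian metric $a_{\rm SV}^{-1}$, taken with the sign of $\xi$.

\begin{theorem}\label{thm:lsv}
Under Assumption \ref{ass:lsv}, the relation
\begin{equation}\label{eq:lev}
\mathsf d\Big(\int_{x_0}^x\frac{dx'}{\ell_0(x')}\Big)=\int_{x_0}^x\frac{dx'}{\sigma_{\rm loc}(0,x')}
\end{equation}
defines a positive analytic function $\ell_0$ near $x_0$. There are $\delta,C>0$ such that every solution of \eqref{eq:lsv} satisfies, for all small $T$,
\[
\frac1T\int_0^T\int_{|x-x_0|\le\delta}|\ell(t,x)-\ell_0(x)|\,dx\,dt\le CT .
\]
\end{theorem}

\begin{proof}
The process $Z_\eps(t)=(X(\eps t),Y(\eps t))$ solves \eqref{eq:sde} with $\varphi=f^2$, $b=0$ and $\psi=(x_0,y_0)$. We may truncate $m$ in the coefficients to $[\frac12\inf f^2,2\sup f^2]$, and then Assumption \ref{ass} holds.

Here $\sigma$ does not depend on $t$. So if $V$ is an admissible solution of \eqref{eq:HJ}, so is $\kappa V(\kappa t,z)$ for $0<\kappa\le1$. By uniqueness, $V=P(z)/t$. In particular $y^*$ does not depend on $t$, and $2P=a^0\nabla P\cdot\nabla P$. Put $\ell_0(x)=\sigma_{\rm loc}(0,x)/f(y^*(x))$. Theorem \ref{thm:main}(iii), restricted to $t\in[1/2,1]$, gives for some $\delta>0$
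\[
\int_{\eps/2}^\eps\int_{|x-x_0|\le\delta}|\ell-\ell_0|\,dx\,dt\le C\eps^2 .
\]
Summing over $\eps=2^{-j}T$, $j\ge0$, gives the stated bound.

It remains to identify $\ell_0$. Let $\bar P(x)=P(x,y^*(x))$. At $y=y^*$ we have $\partial_yP=0$ and $a^0_{xx}=\sigma_{\rm loc}(0,x)^2$. Hence $2\bar P=\sigma_{\rm loc}(0,x)^2(\bar P')^2$. Since $\bar P$ is strictly convex with minimum $0$ at $x_0$, it follows that $(2\bar P)^{1/2}$ is the absolute value of the right side of \eqref{eq:lev}.

By Theorem \ref{thm:main}(ii), $2P$ is the squared distance from $(x_0,y_0)$ in the metric $(a^0)^{-1}$. The change of variable $\xi=\int_{x_0}^xdx'/\ell_0(x')$ turns $a^0$ into $a_{\rm SV}$. Therefore $2\bar P=\mathsf d(\xi)^2$, which is \eqref{eq:lev}. This identity also shows that $\mathsf d$ is strictly increasing near $0$, so \eqref{eq:lev} determines $\ell_0$.
\end{proof}

\appendix
\section{Auxiliary results}

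\subsection{Classical estimates}

The first lemma is a special case of \cite[Lemma 4.1]{Krylov20}.

\begin{lemma}\label{lem:krylov}
Let $Z$ be an It\^o process in $\bR^d$ with drift $b_t$ and diffusion matrix $a_t$. Put $\Theta=\bE\int_0^1\tr a_t\,dt+(\bE\int_0^1|b_t|dt)^2$. For every Borel function $F\ge0$,
\[
\bE\int_0^1(\det a_t)^{1/(d+1)}F(t,Z(t))\,dt\le C(d)\,\Theta^{d/(2d+2)}\|F\|_{L^{d+1}}.
\]
\end{lemma}

\begin{lemma}\label{lem:heat}
Let $a_0(t)$ be measurable, bounded and uniformly elliptic, and let $1<\nu<\infty$. Suppose that $v,g_0,g_1,g_2\in L^\nu([0,T]\times\bR^d)$ and that
\[
\partial_tv-\tfrac\eps2a_0:\nabla^2v=\eps\nabla^2:g_2+\dv g_1+g_0
\]
weakly, with zero initial value. With $[g]_\lambda=\|e^{-\lambda t}g\|_{L^\nu}$ and $\lambda>0$,
\[
[v]_\lambda\le C\big([g_2]_\lambda+(\eps\lambda)^{-1/2}[g_1]_\lambda+\lambda^{-1}[g_0]_\lambda\big),
\]
where $C$ does not depend on $\eps$, $\lambda$ or $T$.
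\end{lemma}

\begin{proof}
For $F\in L^{\nu'}$, the problem $\partial_tf+\frac\eps2a_0:\nabla^2f-\lambda f=F$, $f(T)=0$, has a solution in $W^{1,2}_{\nu'}$ with
\[
\lambda\|f\|_{L^{\nu'}}+\sqrt{\eps\lambda}\,\|\nabla f\|_{L^{\nu'}}+\eps\|\nabla^2f\|_{L^{\nu'}}\le C\|F\|_{L^{\nu'}}.
\]
This is the standard estimate for coefficients which depend only on time, see \cite{Krylov07}; the dependence on $\eps$ and $\lambda$ follows by scaling. By density, $e^{-\lambda t}f$ can be used as a test function. The claim follows by duality.
\end{proof}

\begin{lemma}\label{lem:classical}
Let $\tilde b_\eps(t,z),\tilde\sigma_\eps(t,z)$ be Borel, uniformly bounded and uniformly Lipschitz in $z$, and let them converge uniformly to $\tilde b_0,\tilde\sigma_0$. The solutions of $dZ=\tilde b_\eps dt+\sqrt\eps\,\tilde\sigma_\eps dW$, $Z(0)=0$, satisfy the LDP in $C^\alpha$, $\alpha<1/2$, with the good rate function
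\[
f\mapsto\inf\Big\{\tfrac12\|g\|_{L^2}^2:\ \dot f=\tilde b_0(t,f)+\tilde\sigma_0(t,f)g,\ f(0)=0\Big\}.
\]
\end{lemma}

\begin{proof}
In the uniform topology this is contained in \cite[Theorem 3.1]{CF}. Let $\alpha<\alpha'<1/2$. The bound $\|Z(t)-Z(s)\|_{L^n}\le C(1+\sqrt{n\eps})|t-s|^{1/2}$ and dyadic chaining, with $n=1/\eps$, give $\bP[\|Z\|_{\alpha'}>R]\le(C/R)^{1/\eps}$ for small $\eps$. So the laws are exponentially tight in $C^\alpha$, and the inverse contraction principle \cite[Corollary 4.2.6]{DZ} applies.
\end{proof}

\subsection{Laplace's method with parameters}

\begin{lemma}\label{lem:laplace}
Let $U(y,\mathsf a)$ be smooth in $y\in\bR^n$ and a parameter $\mathsf a$, with bounded derivatives and $|\nabla^2_yU|\le1/2$. For $0<\eta\le1$, let $m(\mathsf a,\eta)$ be the mean of the probability density proportional to $\exp((U-|y|^2/2)/\eta)$. For every $j$ there is $j'$ with the following property. Suppose that, at a given $\mathsf a$, all derivatives of $U$ of order at most $j'$ are bounded by $\delta\le\delta_0$, uniformly in $y$. Then at this $\mathsf a$, all derivatives in $(\mathsf a,\eta)$ of order at most $j$ of
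\[
m(\mathsf a,\eta)-\bE\,\nabla_yU(\sqrt\eta\,\cN,\mathsf a)
\]
are bounded by $C(j,\delta_0)\delta^2$, uniformly in $\eta$.
\end{lemma}

\begin{proof}
Let $\Psi=|y|^2/2-U$, let $y^*$ be its minimizer, and let $\langle\cdot\rangle$ denote the average for the given density. Any smooth $F$ can be written as $F(y^*)+G\cdot\nabla\Psi$, with
\[
G=\Big(\int_0^1\nabla^2\Psi(y_s)ds\Big)^{-1}\int_0^1\nabla F(y_s)ds,\qquad y_s=y^*+s(y-y^*).
\]
Integration by parts gives $\langle F\rangle=F(y^*)+\eta\langle\dv G\rangle$. Starting from $F=y$ and iterating $2j$ times, we write $m$ as a polynomial in $\eta$ plus $\eta^{2j}\langle\tilde F\rangle$. The coefficients of the polynomial have bounded derivatives in $\mathsf a$, and $\tilde F$ and its derivatives grow at most polynomially in $y$. Each derivative of $\langle\tilde F\rangle$ in $(\mathsf a,\eta)$ costs at most a factor $\eta^{-2}$, and the moments of the density are bounded. So the derivatives of $m$ of order at most $j$ are bounded uniformly in $\eta$, in terms of finitely many derivatives of $U$.

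Apply this, with $j+2$ in place of $j$, to $\theta U/\delta$, with $\theta\in[0,\delta]$ as a further parameter. At $\theta=0$ the mean vanishes, and by Gaussian integration by parts its $\theta$-derivative is $\delta^{-1}\bE\nabla_yU(\sqrt\eta\,\cN,\mathsf a)$. Taylor's formula between $\theta=0$ and $\theta=\delta$ gives the claim.
\end{proof}

\end{document}
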